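\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\newtheorem{REM}[TEO]{Remark}

\newcommand\proj{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Co{\mathbb C}
\newcommand\Mg{{M}_g^{(n)}}
\newcommand\Pos{\mathcal P}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Theta metric and critical points of the curvature on a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gaussian curvature of the theta metric, which a compact
Riemann surface inherits from its Jacobian. For every $g\geq 2$ we prove
that the curvature is a Morse function on the general curve of genus $g$.
The same holds in any algebraic family with Zariski dense monodromy, and
for $g\geq3$ the critical values on the general curve are distinct. We
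also prove that the curves on which the curvature is not a Morse function
form a nonempty set of real codimension exactly one, both in $M_g$ and in
the hyperelliptic locus.
\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface $X$ of genus $g\geq 2$ carries several
conformal metrics that depend only on its complex structure. Besides the
hyperbolic one, the most classical is the pullback of the flat metric of
the polarized Jacobian under the Abel--Jacobi map. It is called the theta
metric, and also the canonical or Bergman metric. Its Gaussian curvature
$\kappa_X$ is a real analytic function canonically attached to $X$.
Lewittes (\cite{lew}) showed that $\kappa_X\leq 0$, with equality exactly
at the Weierstrass points of a hyperelliptic curve. Huang (\cite{hua})
described the behaviour of $\kappa_X$ when $X$ degenerates.

It is natural to ask whether $\kappa_X$ is a Morse function. This problem
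was studied by Castorena (\cite{cas}). He proved that the Weierstrass
points of a hyperelliptic curve are nondegenerate maxima, and he gave an
example of genus two in which the curvature is a Morse function. As far
as we know, it has remained open whether the Morse property holds for
every curve, or even for the general curve of a given genus. The critical
points cannot usually be located, and the coefficients of the metric are
transcendental functions of the moduli.

In this paper we answer both questions in every genus $g\geq2$. We prove
that $\kappa_X$ is a Morse function on an open dense subset of $M_g$ of
full measure, and that for $g\geq 3$ the critical values on the general
curve are pairwise distinct. The Morse property holds more generally for
the general member of any algebraic family whose monodromy is Zariski
dense in the symplectic group (Thm.~\ref{main}). This includes the
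general hyperelliptic curve and the general plane curve.

The word ``general'' cannot be removed. We show that the curves for which
$\kappa_X$ has a degenerate critical point form a nonempty semianalytic
set of real codimension exactly one, in $M_g$ as well as in the
hyperelliptic locus (Thm.~\ref{wall}). Both results are existence
statements: they do not decide the Morse property for a prescribed curve.

To prove the first result we let the Hermitian product on the space of
holomorphic differentials vary independently of the curve. A
transversality argument applies to the general product, and analytic
continuation shows that the Hodge product on the general curve satisfies
no real algebraic condition. The use of monodromy to exclude algebraic
relations among periods is a classical idea (see e.g.\ \cite{and}). For
the second result we count saddle points near three curves with many
automorphisms, and compare the outcome with B\'ezout's theorem.

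In Section 2 we write down the curvature for an arbitrary Hermitian
product. In Section 3 we compute its first variation and treat the
general product on a fixed curve (Prop.~\ref{fixed}). In Section 4 we
pass to the Hodge product and prove Theorem \ref{main}. Section 5
contains the computations on hyperelliptic curves, which are used in
Section 6 to prove Theorem \ref{wall}.

\section{The theta metric}

Let $X$ be a smooth complex projective curve of genus $g\geq 2$ and let
$\omega_1,\dots,\omega_g$ be a basis of $H^0(K_X)$. We write $\Pos$ for
the cone of positive definite Hermitian $g\times g$ matrices. Every
$H=(h_{ij})\in\Pos$ defines a conformal metric
$$
ds^2_H=\sum_{i,j}h_{ij}\,\omega_i\,\overline{\omega}_j
$$
on $X$, whose Gaussian curvature we call $\kappa_H$. The theta metric is
the sum of the squared absolute values of the elements of an orthonormal
basis for the Hodge product. Thus
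\begin{equation}\label{gram}
\kappa_X=\kappa_{H},\quad\text{where}\quad H={}^tG^{-1},\quad
G_{jk}=i\int_X\omega_j\wedge\overline{\omega}_k .
\end{equation}

Let $\phi:X\to\proj^{g-1}$ be the canonical map and let $X^\circ$ be the
open set where it is an immersion. If $X$ is not hyperelliptic, then
$X^\circ=X$. Otherwise $X^\circ$ is the complement of the $2g+2$
Weierstrass points, and every $\kappa_H$ is invariant under the
hyperelliptic involution $\iota$.

We say that $\kappa_H$ is \emph{simple} if it is a Morse function, and
any two of its critical points in $X^\circ$ with the same critical value
have the same image under $\phi$. On a non hyperelliptic curve this means
that $\kappa_H$ is a Morse function with distinct critical values.

\subsection{A local formula}
Choose a local coordinate $z$, write $\omega_j=f_j(z)dz$ and set
$f=(f_1,\dots,f_g)$. Endow $\Co^g$ with the product
$\langle v,w\rangle=\sum h_{ij}v_i\overline{w}_j$, and put
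$$
B=\langle f,f\rangle,\qquad
W=\langle f,f\rangle\langle f',f'\rangle-|\langle f',f\rangle|^2 .
$$
Then $ds_H^2=B|dz|^2$ and
\begin{equation}\label{curv}
\kappa_H=-\frac{2}{B}\,\frac{\partial^2\log B}{\partial z\,\partial\overline z}
=-\frac{2W}{B^3}.
\end{equation}
The function $W$ is the Gram determinant of $f,f'$. Hence $\kappa_H<0$ on
$X^\circ$, and there we can replace $\kappa_H$ with
$$
u_H:=\log(-\kappa_H/2)=\log W-3\log B.
$$
The two functions have the same critical points on $X^\circ$, and the
same degenerate ones. The remaining points are covered by a result of
Castorena, whose short proof we include.

\begin{LEM}[cf.\ \cite{cas}]\label{weier}
If $X$ is hyperelliptic, every Weierstrass point is a nondegenerate
maximum of $\kappa_H$, for every $H\in\Pos$.
\end{LEM}

\begin{proof}
Choose $z$ centred at the point and such that $\iota(z)=-z$. Since
$\iota^*\omega_j=-\omega_j$, the vector $f$ is even:
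$f=v_0+v_1z^2+O(z^4)$. The map $\phi$ induces an embedding of $X/\iota$,
so $v_0$ and $v_1$ are linearly independent. If $D>0$ is their Gram
determinant, then $W=4D|z|^2+O(|z|^4)$, and we conclude by \eqref{curv}.
\end{proof}

\section{Variation of the curvature}

In this section the curve is fixed and $H$ varies. For $P\in X^\circ$ let
$L_P\subset T_P\subset\Co^g$ be the line spanned by $f(P)$ and the plane
spanned by $f(P),f'(P)$. They do not depend on the coordinate, and $L_P$
is the point $\phi(P)$. Fix $H\in\Pos$. Let $\mathcal A$ be the real
vector space of self-adjoint endomorphisms of $\Co^g$, let $\Pi_V$ be the
orthogonal projection onto a subspace $V$, and define
$$
R:X^\circ\longrightarrow\mathcal A,\qquad R(P)=\Pi_{T_P}-3\Pi_{L_P}.
$$
We identify $\mathcal A$ with the tangent space of $\Pos$ at $H$, by
associating with $A\in\mathcal A$ the path $H_t$ of products
$\langle(1+tA)v,w\rangle$.

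\begin{LEM}\label{var}
For $A\in\mathcal A$ and $P\in X^\circ$ we have
$$
\frac{d}{dt}\Big|_{t=0}u_{H_t}(P)=\tr\big(A\,R(P)\big).
$$
The map $R$ is an immersion, and $R(P)=R(Q)$ implies $\phi(P)=\phi(Q)$.
\end{LEM}

\begin{proof}
The logarithmic derivative at $t=0$ of the Gram determinant of a fixed
basis of $V$ does not depend on that basis. Using an orthonormal one, we
see that it equals $\tr(A\Pi_V)$. The formula follows by taking $V=T_P$
and $V=L_P$.

The operator $R(P)$ acts as $-2$ on $L_P$, as $1$ on $T_P\cap L_P^\perp$
and as $0$ on $T_P^\perp$. Therefore
$$
\Pi_{L_P}=\tfrac16\big(R(P)^2-R(P)\big).
$$
The map $L\mapsto\Pi_L$ is an embedding of $\proj^{g-1}$ in $\mathcal A$,
and $\phi$ is an immersion on $X^\circ$. This gives the other two
assertions.
\end{proof}

\begin{PROP}\label{fixed}
For every curve $X$, the set of $H\in\Pos$ such that $\kappa_H$ is simple
is dense in $\Pos$.
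\end{PROP}

\begin{proof}
The trace form is nondegenerate on $\mathcal A$ and $d_PR$ is injective.
So the linear map
$$
\mathcal A\longrightarrow T_P^*X,\qquad A\longmapsto\tr(A\,d_PR),
$$
is onto the real cotangent space. By Lemma \ref{var} it is the derivative
of $d_Pu_H$ with respect to $H$. Hence the map
$X^\circ\times\Pos\to T^*X^\circ$, $(P,H)\mapsto d_Pu_H$, is transverse
to the zero section. By the parametric transversality theorem $u_H$ is a
Morse function on $X^\circ$ for almost every $H$. By Lemma \ref{weier},
$\kappa_H$ is then a Morse function on $X$.

Let $H_0$ be such a matrix. Since $X$ is compact, $\kappa_H$ is a Morse
function for $H$ near $H_0$, and its critical points
$P_1(H),\dots,P_r(H)$ in $X^\circ$ depend smoothly on $H$. If
$P_j(H_0)=\iota P_k(H_0)$, the same equality holds near $H_0$. For any
other pair $j\neq k$ the canonical images at $H_0$ are different. The
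points being critical, the differential at $H_0$ of
$$
H\longmapsto u_H(P_j(H))-u_H(P_k(H))
$$
is $A\mapsto\tr\big(A(R(P_j)-R(P_k))\big)$, which is nonzero by Lemma
\ref{var}. So there are matrices arbitrarily close to $H_0$ at which none
of these finitely many differences vanishes.
\end{proof}

\section{Monodromy and the general curve}

Let $\psi:\mathcal C\to S$ be a smooth projective family of curves of
genus $g\geq2$ over a smooth irreducible quasi-projective variety. Let
$V=H^1(X_{s_0},\Co)$ be the cohomology of one fibre and $Q$ its
intersection form. We say that $\psi$ has \emph{dense monodromy} if the
image $\Gamma$ of $\pi_1(S,s_0)$ is Zariski dense in $Sp(V,Q)$. This
property is inherited by nonempty Zariski open subsets of $S$, since
their fundamental groups surject onto that of $S$.

Assume for the moment that $S$ is a closed subvariety of $\Co^N$, and
that $\psi_*K_{\mathcal C|S}$ has an algebraic frame
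$\omega_1,\dots,\omega_g$. Let $G(s)\in\Pos$ be the matrix \eqref{gram}
of the fibre $X_s$. It is a real analytic function of $s$.

\begin{PROP}\label{dense}
Suppose that $\psi$ has dense monodromy. Let $\Phi(s,\overline s,M)$ be a
polynomial in $s$, $\overline s$ and the entries of a $g\times g$ matrix
$M$. If $\Phi(s,\overline s,G(s))$ vanishes on a nonempty Euclidean open
subset of $S$, then $\Phi(s,\overline s,M)=0$ for all $s\in S$ and all
complex matrices $M$.
\end{PROP}

\begin{proof}
Let $\pi:\widetilde S\to S$ be the universal covering. Parallel transport
for the Gauss--Manin connection turns the $\omega_j$ into holomorphic
maps $\widetilde S\to V$. For $a,b\in\widetilde S$ put
$$
G(a,b)=\Big(i\,Q\big(\omega_j(a),\overline{\omega_k(b)}\big)\Big)_{j,k},
\qquad
F(a,b)=\Phi\big(\pi(a),\overline{\pi(b)},G(a,b)\big).
$$
The function $F$ is holomorphic in $a$ and antiholomorphic in $b$. It
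vanishes on an open subset of the diagonal, because $G(a,a)=G(\pi(a))$.
So all its Taylor coefficients at a point of that subset are zero, and
$F\equiv0$ by connectedness.

Fix $b$, put $s=\pi(b)$, and let $a$ run through $\pi^{-1}(s)$. We obtain
\begin{equation}\label{orbit}
\Phi\Big(s,\overline s,
\big(i\,Q(\gamma\,\omega_j(b),\overline{\omega_k(b)})\big)_{j,k}\Big)=0
\end{equation}
for every $\gamma\in\Gamma$. The left hand side is a polynomial in
$\gamma$, so \eqref{orbit} holds for every $\gamma\in Sp(V,Q)$.

The vectors $\omega_j(b)$ form a basis of a Lagrangian subspace of $V$,
and every linear automorphism of this subspace extends to an element of
$Sp(V,Q)$. Thus $\Phi(s,\overline s,M\,G(s))=0$ for all
$M\in GL(g,\Co)$. As $G(s)$ is invertible, the proposition follows.
\end{proof}

We use the following standard facts (\cite{bcr}, Ch.~2). A set defined by
a first order formula in terms of semialgebraic sets and maps is
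semialgebraic. A semialgebraic set has the same dimension as its real
Zariski closure. In particular, if a semialgebraic subset of a
semialgebraic manifold has empty interior, it lies in the zero set of a
polynomial which does not vanish identically on the manifold.

\begin{TEO}\label{main}
Let $\psi:\mathcal C\to S$ be a family with dense monodromy. The set of
$s\in S$ for which $\kappa_{X_s}$ is not simple is locally contained in a
nowhere dense real analytic subset. The set
$$
\mathcal N(S):=\{s\in S\ |\ \kappa_{X_s}\text{ is not a Morse function}\}
$$
is closed and semianalytic, of real codimension at least one.
\end{TEO}

\begin{proof}
The statements are local in the Zariski topology of $S$. So we may assume
that $S$ is affine and that we have a frame $\omega_j$ as above. For
$(s,M)\in S\times\Pos$ let $\kappa_{s,M}$ be the function $\kappa_H$ on
$X_s$ with $H={}^tM^{-1}$. By \eqref{gram},
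$\kappa_{X_s}=\kappa_{s,G(s)}$.

Cover $\mathcal C$ with finitely many affine open sets, each carrying a
regular function $z$ whose relative differential generates
$K_{\mathcal C|S}$. On each of them the $f_j=\omega_j/dz$ and their
derivatives with respect to $z$ are regular functions. By \eqref{curv},
the function $\kappa_{s,M}$ and its first and second derivatives along
the fibres are semialgebraic in the point and in $M$. Hence the sets
\begin{align*}
\Sigma_0&=\{(s,M)\ |\ \kappa_{s,M}\text{ is not a Morse function}\},\\
\Sigma&=\{(s,M)\ |\ \kappa_{s,M}\text{ is not simple}\}
\end{align*}
are semialgebraic, and $\Sigma_0\subset\Sigma$.

By Proposition \ref{fixed}, $\Sigma$ has empty interior in $S\times\Pos$.
So there is a polynomial $\Phi$ which vanishes on $\Sigma$ but not on all
of $S\times\Pos$. Since $\overline{M}_{jk}=M_{kj}$ on $\Pos$, we can
write it as a polynomial in $s$, $\overline s$ and the entries of $M$. By
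Proposition \ref{dense}, the real analytic function
$\Phi(s,\overline s,G(s))$ has a nowhere dense zero set. Outside this set
$\kappa_{X_s}$ is simple.

Finally, $\mathcal N(S)$ is the inverse image of $\Sigma_0$ under the
real analytic map $s\mapsto(s,G(s))$, so it is semianalytic. It is closed
because $\psi$ is proper.
\end{proof}

Fix $n\geq3$ and let $\Mg$ be the moduli space of curves with a
symplectic level $n$ structure. It is smooth and irreducible and carries
a universal family. The group $Sp(2g,\Z/n\Z)$ acts on this family, and
the stabilizer of a point $[X]$ acts on the fibre as $Aut(X)$. The
hyperelliptic locus is the fixed locus of $-1$, so it is smooth. We
denote by $HE_g$ one of its connected components. Every hyperelliptic
curve of genus $g$ is represented in $HE_g$.

\begin{COR}\label{cor}
The curvature of the theta metric is simple, and in particular is a Morse
function, on an open dense subset of full measure of each of the
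following spaces: $\Mg$ and $HE_g$ for $g\geq2$, and the space of smooth
plane curves of any given degree at least $4$.
\end{COR}

\begin{proof}
In each case the monodromy group has finite index in $Sp(2g,\Z)$, so it
is Zariski dense. For $\Mg$ it is the principal congruence subgroup of
level $n$. The hyperelliptic case is due to A'Campo (\cite{ac}), and the
case of plane curves to Beauville (\cite{bea}).
\end{proof}

\begin{REM}
In particular, on the general curve of genus $g\geq3$ the curvature
attains its maximum at a single point and its minimum at a single point.
\end{REM}

\section{Hyperelliptic curves}

Let $X$ be the curve $y^2=F(x)$, with the basis $x^jdx/y$,
$0\leq j\leq g-1$. The theta metric is $b\,|F|^{-1}|dx|^2$, where
$b=\sum h_{jk}x^j\overline x^k$. Since $\log|F|$ is harmonic outside the
roots of $F$, we have
\begin{equation}\label{hyp}
\kappa_X=-\frac{2\,|F|\,w}{b^3},\qquad
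w=b\,b_{x\overline x}-b_xb_{\overline x}.
\end{equation}
Write $b=\sum|p_j|^2$, where the $p_j$ form a basis of the polynomials of
degree at most $g-1$. Then $w=\sum_{j<k}|p_jp_k'-p_kp_j'|^2$. So $w$ is
positive on $\Co$, and has degree at most $2g-4$ in each of $x$ and
$\overline x$.

When $\kappa_X$ is a Morse function, for a curve $X$ which need not be
hyperelliptic, we let $m(X)$ be the number of its saddle points. The
number of local extrema is $m(X)+2-2g$. Hence $m(X)>0$, and there are
$2m(X)+2-2g$ critical points in all.

\begin{PROP}\label{bezout}
If $X$ is hyperelliptic and $\kappa_X$ is a Morse function, then
$$
m(X)\leq 34g^2-78g+50 .
$$
\end{PROP}

\begin{proof}
We may assume that $\deg F=2g+1$, so that $x$ is a local coordinate at
every point of $X^\circ$. For $u=\log(-\kappa_X/2)$, formula \eqref{hyp}
gives
$$
u_x=\frac{E(x,\overline x)}{2Fwb},\qquad
E=F'wb+2F(w_xb-3wb_x).
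$$
The polynomial $E$ has degree at most $5g-5$ in $x$ and at most $3g-5$ in
$\overline x$. Let $\overline E$ be the polynomial with conjugate
coefficients, and consider the system
$$
E(x,x')=\overline E(x',x)=0
$$
in $\Co^2$. A critical point of $u$ gives a solution $(x,\overline x)$.
The Jacobian determinant there is a nonzero multiple of
$u_{xx}u_{\overline x\overline x}-u_{x\overline x}^2$, so the solution is
simple. By B\'ezout's theorem on $\proj^1\times\proj^1$ there are at most
$(5g-5)^2+(3g-5)^2$ simple solutions. Each value of $x$ accounts for two
points of $X^\circ$. Adding the Weierstrass points, we get
$$
2m(X)+2-2g\leq 2g+2+2(5g-5)^2+2(3g-5)^2,
$$
which is the stated bound.
\end{proof}

We now consider the three curves of genus $g$
$$
X_1:\ y^2=x^{2g+1}-1,\qquad X_2:\ y^2=x^{2g+2}-1,\qquad
X_3:\ y^2=x(x^{2g}-1).
$$
Write their equations as $y^2=x^\epsilon(x^d-1)$, with
$\epsilon\in\{0,1\}$. The rotation $x\mapsto e^{2\pi i/d}x$ preserves the
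branch locus, and for $X_2$ and $X_3$ so does $x\mapsto1/x$. Let
$\Lambda_k\subset Aut(X_k)$ consist of all lifts of the elements of the
group generated by these maps. Then
\begin{equation}\label{orders}
|\Lambda_1|=4g+2,\qquad|\Lambda_2|=8g+8,\qquad|\Lambda_3|=8g.
\end{equation}

In all three cases $|F|$ is invariant under the rotation, so the forms
$x^jdx/y$ are mutually orthogonal. Setting $r=|x|$, we find
\begin{equation}\label{radial}
b=\sum_{j=0}^{g-1}c_jr^{2j},\qquad
w=\sum_{j<k}(k-j)^2c_jc_k\,r^{2(j+k-1)},
\end{equation}
where $c_j^{-1}$ is the squared Hodge norm of $x^jdx/y$.

\begin{LEM}\label{centre}
On each $X_k$, the points over $x=0$ are nondegenerate local extrema of
the curvature.
\end{LEM}

\begin{proof}
For $X_3$ this is Lemma \ref{weier}. For $X_1$ and $X_2$ we have
$\epsilon=0$ and $d\geq5$. So \eqref{hyp} and \eqref{radial} give
$$
u=u(0)+\Big(\frac{4c_2}{c_1}-\frac{3c_1}{c_0}\Big)r^2+O(r^4),
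$$
with $c_2=0$ if $g=2$. It is enough to show that $4c_0c_2<3c_1^2$ when
$g\geq3$.

The substitution $t=x^d$ shows that $c_j^{-1}=C\,I((j+1)/d)$, where $C>0$
does not depend on $j$ and
$$
I(a)=\int_{\Co}\frac{|t|^{2a-2}}{|1-t|}\,dA(t)
=\pi\,\frac{\Gamma(a)\,\Gamma(\frac12-a)}{\Gamma(1-a)\,\Gamma(\frac12+a)},
\qquad 0<a<\tfrac12 .
$$
Here $dA$ is Lebesgue measure, $\Gamma$ is Euler's function, and the
second equality is the classical complex beta integral (cf.\ \cite{aom}).

Let $\ell=\log\Gamma$. The function
$\ell'''(t)=-2\sum_{k\geq0}(t+k)^{-3}$ is strictly increasing for $t>0$.
Using $a\Gamma(a)=\Gamma(1+a)$ we obtain
$$
\frac{d^2}{da^2}\log\big(aI(a)\big)
=\int_{-a}^{a}\Big(\ell'''(1+t)-\ell'''\big(\tfrac12+t\big)\Big)dt>0 .
$$
Thus $aI(a)$ is strictly log-convex. Since $d\geq 7$, we can apply this
to $a=1/d,\,2/d,\,3/d$. We get $3\,I(1/d)\,I(3/d)>4\,I(2/d)^2$, that is,
$3c_1^2>4c_0c_2$.
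\end{proof}

\begin{PROP}\label{sym}
The curvature of $X_k$ has finitely many critical points. Every point of
$X_k$ whose stabilizer in $\Lambda_k$ has order greater than two is a
nondegenerate local extremum.
\end{PROP}

\begin{proof}
By \eqref{hyp} and \eqref{radial}, the curvature is $|x^d-1|$ times a
function of $r$ which does not vanish for $r>0$. Differentiating with
respect to the argument of $x$, we see that every critical point with
$x\neq0,\infty$ lies over one of the $2d$ rays on which $x^d$ is real. On
each of these rays the square of the curvature is a rational function of
$r$. It is not constant by Lemma \ref{centre}, so its derivative has
finitely many zeros. This proves the first assertion.

Weierstrass points satisfy the second assertion by Lemma \ref{weier}. The
stabilizer of any other point acts faithfully on the $x$-line. If its
order is greater than two, the point therefore lies over $0$ or $\infty$.
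The points over $0$ are treated in Lemma \ref{centre}. The point over
$\infty$ on $X_1$ or $X_3$ is a Weierstrass point, and on $X_2$ the
points over $\infty$ are equivalent under $\Lambda_2$ to those over $0$.
\end{proof}

\section{The locus of degenerate curvature}

We can now show that the estimate on the codimension in Theorem
\ref{main} is sharp. Recall that a semianalytic set is a locally finite
union of analytic submanifolds (\cite{bm}, \S2). Consequently, removing a
closed semianalytic set of codimension at least two from a connected
manifold leaves it connected.

\begin{TEO}\label{wall}
Let $g\geq2$, and let $S$ be either $\Mg$ or $HE_g$. Then $\mathcal N(S)$
is nonempty and has real codimension exactly one in $S$. In particular,
in every genus $g\geq2$ there are hyperelliptic curves on which the
curvature of the theta metric is not a Morse function.
\end{TEO}

\begin{proof}
Write $\mathcal N=\mathcal N(S)$. By Theorem \ref{main} it is closed and
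semianalytic, of codimension at least one. Suppose that it is empty or of
codimension at least two. Then $U\setminus\mathcal N$ is connected and
nonempty for every nonempty connected open set $U\subset S$. The number
$m(X_s)$ is locally constant on $S\setminus\mathcal N$, so it has a
single value $m>0$.

We claim that $|\Lambda_k|/2$ divides $m$ for $k=1,2,3$. Let $s_k\in S$
represent $X_k$. The group $\Lambda_k$ acts on the universal family
$\psi:\mathcal C\to S$ and fixes $s_k$. This action preserves the
curvature, since the theta metric is intrinsic.

By Proposition \ref{sym} the set $Z\subset X_k$ of critical points is
finite. Choose pairwise disjoint open neighbourhoods
$V_P\subset\mathcal C$ of the points $P\in Z$, such that
$\gamma V_P=V_{\gamma P}$ for $\gamma\in\Lambda_k$. As $\psi$ is proper,
there is a connected $\Lambda_k$-invariant open neighbourhood $U$ of
$s_k$ such that all the critical points of $\kappa_{X_s}$, for $s\in U$,
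lie in $\bigcup V_P$.

For $s\in U\setminus\mathcal N$ let $m_P$ be the number of saddle points
of $\kappa_{X_s}$ in $V_P$. It is locally constant in $s$, hence
independent of $s$. It follows that
$$
m=\sum_{P\in Z}m_P,\qquad m_{\gamma P}=m_P\quad\text{for }\gamma\in\Lambda_k.
$$
If $P$ is a nondegenerate local extremum, we can take $V_P$ so small that
it contains no saddle point of any fibre, and then $m_P=0$. By
Proposition \ref{sym}, the orbit of every other point of $Z$ has
cardinality $|\Lambda_k|$ or $|\Lambda_k|/2$. This proves the claim.

By \eqref{orders}, $m$ is divisible by $2g+1$, by $4g+4$ and by $4g$.
Their least common multiple is $4g(g+1)(2g+1)$, so
$$
m\geq 8g^3+12g^2+4g .
$$
On the other hand, by Corollary \ref{cor} the set $S\setminus\mathcal N$
contains a hyperelliptic curve. Proposition \ref{bezout} then gives
$m\leq34g^2-78g+50$. Together, the two inequalities yield
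$$
g\,(8g^2-22g+82)\leq 50 .
$$
This is impossible, because $8g^2-22g+82\geq70$ for $g\geq2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} N. A'Campo, \emph{Tresses, monodromie et le groupe
symplectique}, Comment. Math. Helv. 54 (1979), 318--327.

\bibitem{and} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge
structures and the theorem of the fixed part}, Compositio Math. 82
(1992), 1--24.

\bibitem{aom} K. Aomoto, \emph{On the complex Selberg integral}, Quart.
J. Math. Oxford 38 (1987), 385--399.

\bibitem{bea} A. Beauville, \emph{Le groupe de monodromie des familles
universelles d'hypersurfaces et d'intersections compl\`etes}, in: Complex
analysis and algebraic geometry, Lecture Notes in Math. 1194, Springer,
1986, 8--18.

\bibitem{bm} E. Bierstone, P. D. Milman, \emph{Semianalytic and
subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic
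geometry}, Springer, 1998.

\bibitem{cas} A. Castorena, \emph{Gaussian curvature at the hyperelliptic
Weierstrass points}, arXiv:math/0703075.

\bibitem{hua} Z. Huang, \emph{Asymptotics of the Gaussian curvatures of
the canonical metric on the surface}, arXiv:math/0604579.

\bibitem{lew} J. Lewittes, \emph{Differentials and metrics on Riemann
surfaces}, Trans. Amer. Math. Soc. 139 (1969), 311--318.

\end{thebibliography}

\end{document}
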